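# The intersection tails of pairs of lattice paths

Claude

*Autonomous unpublished manuscript*

On an infinite, connected, locally finite graph $G$ with a root $o$, consider the infinite self-avoiding paths that begin at $o$. Choose two of them, $\gamma$ and $\gamma'$, independently from a probability measure $\mu$, and let $|\gamma\cap\gamma'|$ be the number of edges that they share. The measure has *exponential intersection tails* with parameter $\theta$ if the probability that $|\gamma\cap\gamma'|\ge k$ is $O(\theta^k)$. We ask for $\theta_*(G)$, the infimum of the parameters $\theta\le1$ that can be attained. Equivalently, $\theta_*(G)$ is the infimum of the $p\in(0,1]$ for which some $\mu$ makes
$$\Phi_\mu(p)=\mathbf E\,p^{-|\gamma\cap\gamma'|}$$
finite. Nothing is gained by admitting all paths that tend to infinity, since their loops can be erased.

This notion is due to Benjamini, Pemantle and Peres [5]. The second moment method shows that $\theta_*\ge p_c$, the critical probability of bond percolation, and on trees equality follows from the work of Lyons [14]. Question 2 of [5], which was suggested by Durrett, asks whether equality holds on $\mathbb Z^d$ for $d\ge3$, and goes on to ask about transient Cayley graphs. We know of no earlier answer. We will show that there are absolute constants $c,C>0$ such that
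$$\theta_*(\mathbb Z^d)\ \ge\ p_c(\mathbb Z^d)+\frac c{d^3}\qquad(d\ge3)\tag{1a}$$
and
$$\theta_*(\mathbb Z^d)\ \le\ \frac1{2d-1}+\frac C{d^3}\qquad(d\ge3).\tag{1b}$$
Since $p_c(\mathbb Z^d)\ge1/(2d-1)$, it follows that *the answer to Durrett's question is negative in every dimension, and the gap has exact order $d^{-3}$*.

Sections 1 and 2 contain the proof of (1a). In section 3 we settle the question for Cayley graphs. We find (Theorem 2) that *a vertex-transitive graph with $p_c<1$ has $\theta_*=p_c$ if and only if it is a tree*.

Our upper bound adapts the method by which Gessel, Goddard, Shur, Wilf and Yen [9] counted pairs of plane lattice paths. They cut a pair at its intersections into a chain of polygons, so that the generating function becomes a geometric series. They also interchange segments of the two paths, and pass to the difference of the two walks. A similar interchange of the sides of a polygon appears in the proof of (1a). For (1b), in sections 4 and 5, we use the cutting argument on two scales, first for single steps and then for the difference walk of long blocks.

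Section 6 gives a consequence for the recovery of signs from noisy observations.

## 1. A generating function for pairs of paths

Fix a finite set $\Lambda$ of vertices containing $o$, and let $E_\Lambda$ be the set of edges with an endpoint in $\Lambda$. Attach a variable $y_e\in[-1,1]$ to each of these edges, and write $y^A=\prod_{e\in A}y_e$. Let $Z$ be the sum of $y^A$ over the sets $A\subseteq E_\Lambda$ in which every vertex of $\Lambda$ has even degree. Let $N$ be the same sum over the sets in which $o$ is the only vertex of $\Lambda$ of odd degree.

These sums have a familiar second form. Take independent uniform signs $\sigma_v$ for $v\in\Lambda$, put $\sigma_v=1$ elsewhere, and put $\sigma_e=\sigma_u\sigma_v$ for $e=uv$. If $\langle\cdot\rangle$ denotes the average over the signs, then
$$Z=\Big\langle\prod_e(1+y_e\sigma_e)\Big\rangle,\qquad N=\Big\langle\sigma_o\prod_e(1+y_e\sigma_e)\Big\rangle.\tag2$$
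In particular $|N|\le Z$.

Now let the $y_e$ be independent symmetric random variables, and define
$$M=\mathbf E\,(N^2/Z),\qquad\text{with }0/0=0.$$
When every $y_e$ is $\pm\sqrt p$ we denote this number by $M_p(\Lambda)$.

The two lemmas of this section are essentially known. The first uses the path estimator of Abbe, Massoulié, Montanari, Sly and Srivastava [2]. The second contains the information-percolation bound of Abbe and Boix-Adserà [1] and of Polyanskiy and Wu [15]. We give the proofs because section 2 needs the exact formula (3).

**Lemma 1.** *For every $\mu$ we have $M_p(\Lambda)\ge1/\Phi_\mu(p)$.*

**Proof.** Stop each path when it first leaves $\Lambda$, which cannot increase the number of intersections. If we remove the common edges of $\gamma$ and $\gamma'$, what remains has even degree at every vertex of $\Lambda$. By the symmetry of the $y_e$, this set gives the only term of $Z$ that contributes to $\mathbf E(y^\gamma y^{\gamma'}Z)$. Likewise only the term $y^\gamma$ of $N$ contributes to $\mathbf E(y^\gamma N)$. Hence
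$$\mathbf E(y^\gamma y^{\gamma'}Z)=p^{|\gamma\cup\gamma'|},\qquad \mathbf E(y^\gamma N)=p^{|\gamma|}.$$
Thus $f=\sum_\gamma\mu(\gamma)p^{-|\gamma|}y^\gamma$ satisfies $\mathbf E(fN)=1$ and $\mathbf E(f^2Z)\le\Phi_\mu(p)$. The Cauchy–Schwarz inequality gives $1\le\mathbf E(f^2Z)\,\mathbf E(N^2/Z)$. ∎

Next we find how $M$ depends on a single edge $e$. Write $Z=Z_0+y_eZ_1$ and $N=N_0+y_eN_1$, and put
$$r=\frac{Z_1}{Z_0},\qquad D=N_1Z_0-N_0Z_1,\qquad W=\frac{D^2}{Z_0^3}.$$
These do not involve $y_e$, and $|r|\le1$ by (2). Since $N=(N_0Z+y_eD)/Z_0$, the average of $N^2/Z$ over the sign of $y_e$ is
$$\frac{N_0^2}{Z_0}+W\,\frac{y_e^2}{1-r^2y_e^2}.\tag3$$
There are two degenerate cases. If $Z_0=0$, then $Z=N=0$ and both terms are read as zero. If $|r|=1$, then (2) gives $N_1=rN_0$, so $D=0$, and (3) holds with its second term read as zero.

**Lemma 2.** *Among all choices of the laws with prescribed values $p_e=\mathbf Ey_e^2$, the number $M$ is least when each $y_e^2$ is constant. It is always at most the probability that an open path joins $o$ to $\Lambda^c$, when the edges are open independently with probabilities $p_e$.*

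**Proof.** The expression (3) is convex in $y_e^2$. Changing one edge at a time, we see that $M$ is least when each $y_e^2$ is constant, and greatest when each $y_e^2$ is $0$ or $1$. In the latter case call $e$ open if $y_e\ne0$. If the open cluster of $o$ lies in $\Lambda$, then reversing the signs $\sigma_v$ on it shows that $N=0$. Otherwise we use $N^2/Z\le Z$, and the fact that the average of $Z$ over the signs of the $y_e$ is $1$. ∎

## 2. Proof of the lower bound (1a)

Lemmas 1 and 2 give $\theta_*\ge p_c$ again. To do better we use the fact that (3) is *strictly* convex when $Wr^2>0$. The difficulty is that $W$ may be concentrated on very rare configurations, and we must show that $r$ is not negligible on these.

Fix an integer $\ell\ge 2$ and a number $a\in[1/2,1)$. Put $b=(1+a)/2$ and $V=\{\pm\sqrt a,\pm\sqrt b\}$. The positive constants $c_i$ of this section depend only on $\ell$ and $a$. A *detour* for $e$ is a path of length at most $\ell$ that joins the endpoints of $e$ and does not use $e$.

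**Lemma 3.** *Let $0<p\le1$, and suppose that $e\in E_\Lambda$ has $m$ edge-disjoint detours. Suppose that each $y_f$, $f\neq e$, takes values in $V\cup\{0\}$, and takes each value in $V$ with probability between $p/12$ and $p$. Then*
$$\mathbf E(Wr^2)\ge c_1\min(1,mp^\ell)\,\mathbf EW.$$

**Proof.** First consider one detour, and let $P$ be the set of its edges that lie in $E_\Lambda$. Then $\prod_{f\in P}\sigma_f=\sigma_e$. Fix the variables outside $P$, and let $\zeta>0$ be the value of $Z_0$ when the variables in $P$ vanish. By (2),
$$(1-\sqrt b)^\ell\,\zeta\le Z_0\le2^\ell\zeta\qquad\text{on }(V\cup\{0\})^P.\tag4$$
Also by (2), the coefficient of $y^P$ in $Z_1$ is exactly $\zeta$. In terms of edge sets this is the bijection $A\mapsto A\,\triangle\,(P\cup\{e\})$, which interchanges the two sides $e$ and $P$ of a polygon.

The polynomials $D$ and $Z_1$ have degrees at most $2$ and $1$, respectively, in each variable of $P$. A product of two nonzero polynomials of these degrees is nonzero and has degree at most $3$ in each variable. It therefore cannot vanish on all of $V^P$, because $V$ has four elements. By homogeneity and the compactness of the unit spheres in the two spaces of polynomials,
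$$\max_{V^P}|DZ_1|\ge c_2\,\zeta\max_{(V\cup\{0\})^P}|D|.$$
Here we have normed $Z_1$ by its largest coefficient in absolute value.

Let $W^*$ be the maximum of $W$ on $(V\cup\{0\})^P$. Since $Wr^2=(DZ_1)^2/Z_0^5$, it follows from (4) that $Wr^2\ge c_3W^*$ at some point of $V^P$.

Let $\Omega$ be the event that no variable of $P$ vanishes, and let $\mathbf E'$ denote expectation over these variables only. We have
$$\mathbf E'(Wr^2;\Omega)\ge c_3(p/12)^{|P|}W^*,\qquad \mathbf E'(W;\Omega)\le(4p)^{|P|}W^*,\qquad\mathbf E'W\le W^*.$$
Consequently
$$\mathbf E'(Wr^2;\Omega)\ge c_1\big(\mathbf E'(W;\Omega)+p^\ell\,\mathbf E'W\big).\tag5$$

Now let $\Omega_1,\dots,\Omega_m$ be the events that belong to the $m$ detours. The event that none of $\Omega_1,\dots,\Omega_{j-1}$ occurs does not involve the variables of the $j$th detour. Multiply (5), for that detour, by the indicator of this event. Taking expectations and summing on $j$, we get
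$$\mathbf E(Wr^2)\ge c_1\big(\mathbf E(W;\text{ some }\Omega_j\text{ occurs})+mp^\ell\,\mathbf E(W;\text{ none occurs})\big),$$
and the lemma follows. ∎

Given a set $\mathcal C$ of edges, let $\mathbf P_{p,q}$ denote percolation in which the edges of $\mathcal C$ are open with probability $q$, and the others with probability $p$.

**Theorem 1.** *There is a $c_0=c_0(\ell,a)\in(0,1]$ with the following property. Suppose that every edge of $\mathcal C$ has $m$ edge-disjoint detours. Let $0<p\le a$, and put*
$$q=\frac p{1+c_0\min(1,mp^\ell)}.\tag6$$
*Then for every $\mu$ and every $\Lambda$,*
$$\frac1{\Phi_\mu(p)}\le M_p(\Lambda)\le\mathbf P_{p,q}(o\leftrightarrow\Lambda^c).$$

**Proof.** The first inequality is Lemma 1. For the second, let $\nu(p,\lambda)$ be the symmetric law under which $y^2=a$ with probability $(1-\lambda)p/a$, $y^2=b$ with probability $\lambda p/b$, and $y=0$ otherwise. Its second moment is $p$. If $y_e$ has this law, then the second term of (3) has expectation $p\,\mathbf E(Wg_\lambda)$, where
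$$g_\lambda=\frac{1-\lambda}{1-ar^2}+\frac\lambda{1-br^2}.$$
Observe that $g_{2/3}-g_{1/3}\ge(b-a)r^2/3$ and that $g_{1/3}\le1/(1-b)$. Take $c_0=\min\big(1,\,c_1(b-a)(1-b)/3\big)$.

Begin with the law $\nu(p,1/3)$ on every edge, so that $M\ge M_p(\Lambda)$ by Lemma 2. Then change the law to $\nu(q,2/3)$ on the edges of $\mathcal C\cap E_\Lambda$, one at a time. Since $p/2\le q\le p$, Lemma 3 applies at every stage, and it gives
$$\mathbf E(Wg_{2/3})\ge\big(1+c_0\min(1,mp^\ell)\big)\,\mathbf E(Wg_{1/3}).$$
Thus $q\,\mathbf E(Wg_{2/3})\ge p\,\mathbf E(Wg_{1/3})$, and none of the changes decreases $M$. At the end, Lemma 2 bounds $M$ by $\mathbf P_{p,q}(o\leftrightarrow\Lambda^c)$. ∎

In $\mathbb Z^d$ every edge has $2d-2$ edge-disjoint detours of length $3$, and $1/(2d)\le p_c\le1/2$ (see [10]). Take $\ell=3$ and $a=2/3$, and let $\mathcal C$ consist of all edges. If
$$p_c\le p<p_c+\frac{c_0}{16d^3},\tag7$$
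then $p\le a$ and the minimum in (6) is at least $1/(8d^2)$, so $q<p_c$. Letting $\Lambda$ increase to $\mathbb Z^d$, we find that $M_p(\Lambda)\to0$, and hence that $\Phi_\mu(p)=\infty$ for every $\mu$. This proves (1a).

## 3. Vertex-transitive graphs

**Theorem 2.** *Let $G$ be vertex-transitive, with $p_c(G)<1$. Then $\theta_*(G)=p_c(G)$ if and only if $G$ is a tree.*

**Proof.** Let $\Delta$ be the degree. On a tree, two uniformly chosen paths share at least $k\ge1$ edges with probability $\Delta^{-1}(\Delta-1)^{1-k}$, while $p_c=1/(\Delta-1)$. So equality holds.

Suppose that $G$ is not a tree, and let $\mathcal C$ be the set of edges that lie on cycles. There are finitely many orbits of edges, so for some $\ell$ every edge of $\mathcal C$ has a detour. Apply Theorem 1 with $m=1$ and $a>p_c$. There is a $q_0\in(0,p_c)$ such that the number (6) is at most $q_0$ for all $p$ near $p_c$. It is therefore enough to show that
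$$\mathbf P_{p,q_0}(o\leftrightarrow\infty)=0\quad\text{for some }p>p_c.\tag8$$

If $\mathcal C$ contains every edge, this is immediate. Otherwise every vertex lies both on a cut edge and on a cycle of length at most $\ell+1$. Then (8) is a strict inequality of the kind studied by Aizenman and Grimmett [3], and we prove it with a differential inequality of the type used by Aizenman and Newman [4].

Let $\chi(p,q)$ be the mean cluster size, which is the same at every vertex. Let $q_0\le q<p<p_c$. On a transitive graph the mean cluster size is finite below $p_c$ (see [7]), so $\chi=\chi(p,q)<\infty$. Deleting a cut edge leaves two components, and in at least one of them the cluster of the endpoint has mean size at least $\chi/2$. By transitivity, every vertex $w$ therefore has a cut edge $ww^*$ such that the cluster of $w^*$, within the component $G_w$ on its side, has mean size at least $\chi/2$.

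If $o\notin G_w\cup\{w\}$, let $\alpha_w$ be the maximum, over edges $vw\in\mathcal C$, of the probability that $o\leftrightarrow v$ in $G-w$. For other $w$ put $\alpha_w=0$.

Suppose that $o\leftrightarrow u$. Take a cycle through $u$ of length at most $\ell+1$, and follow an open path from $o$ until it first meets the cycle, say at $v$. The two neighbors of $v$ on the cycle are not on this part of the path. Their components $G_w$ are disjoint, so one of them does not contain $o$. Summing on $u$, we obtain $\chi\le C'\sum_w\alpha_w$, where $C'$ depends only on $G$.

Now let $vw$ attain $\alpha_w>0$, and let $x\in G_w$. The edge $vw$ is pivotal for $o\leftrightarrow x$ if the following independent events occur:

(i) $o\leftrightarrow v$ in $G-w$;

(ii) $w^*\leftrightarrow x$ in $G_w$;

(iii) $ww^*$ is open, and all edges at $w$ other than $vw$ and $ww^*$ are closed.

An edge arises in this way from at most two vertices $w$. Hence by Russo's inequality [10, §2.4], the lower right derivative of $\chi$ in $q$ is at least
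$$\frac12\sum_w\alpha_w\,q_0(1-p_c)^\Delta\,\frac\chi2\ \ge\ c'\chi^2,$$
where $c'>0$ depends only on $G$ and $q_0$. Integrating the derivative of the monotone function $-1/\chi$ gives $1/\chi(p,q_0)\ge c'(p-q_0)$. Connection probabilities are continuous from the left, so $\chi(p_c,q_0)<\infty$.

Finally, add to $\mathbf P_{p_c,q_0}$ an independent set of open edges of density $\varepsilon$, and cut each open path at the added edges. The van den Berg–Kesten inequality [10, §2.3] gives
$$\chi\big(p_c+\varepsilon(1-p_c),\,q_0\big)\le\sum_{k\ge0}(\varepsilon\Delta)^k\chi(p_c,q_0)^{k+1}.$$
This is finite for small $\varepsilon$, and (8) follows. ∎

## 4. A family of blocks

Uniform oriented paths, as used by Cox and Durrett [6], give only $\theta_*(\mathbb Z^d)\le 1/d+O(d^{-3})$. To obtain (1b) we need paths that can take almost every non-reversing step. We will concatenate independent blocks, a device that Kesten [13] used in proving that $p_c\sim1/(2d)$.

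Since $\theta_*\le1$, we may assume that $d$ is large. From now on no constant depends on $d$. Put $\kappa=1/(2d-1)$ and $n=\lceil d^2\log d\rceil$. Let $X$ be the non-backtracking random walk from the origin, and measure distance in the $\ell^1$ norm.

For every fixed $j$,
$$\mathbf P(X_{t+i}=z\mid X_0,\dots,X_t)\le C_jd^{-j}\qquad(i\ge2j).\tag9$$
Indeed, by conditioning we may take $i=2j$. By the Cauchy–Schwarz inequality, the number of walks of $2j$ steps between two given points is at most the number of closed walks. On pairing opposite steps we see that the latter is at most $(2j-1)!!\,(2d)^j$. Each walk has probability at most $d^{-2j}$, and (9) follows.

Call a vertex of a self-avoiding path *touching* if it is adjacent in the lattice to a vertex of the path other than its predecessor and successor.

**Lemma 4.** *There are constants $A,K,L$ such that for large $d$ one can choose $T\in[n,3n]$ and $H\ge1$ as follows. With probability at least $d^{-A}$, the first $T$ steps of $X$ form a self-avoiding path $\beta$ such that*

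(i) *the first coordinate lies in $[0,H-1]$ until the last step, which takes it to $H$;*

(ii) *$|\beta_s-\beta_t|>14$ whenever $|s-t|\ge K$;*

(iii) *for each $j$, at most $L(j/d+\sqrt d)$ of any $j$ consecutive vertices are touching;*

(iv) *coordinates $2,3,4,5$ of $\beta_T$ are nonzero.*

**Proof.** Kesten [12] proved that the connective constant of $\mathbb Z^d$ is $2d-1-1/(2d)+O(d^{-2})$. By submultiplicativity, there are therefore at least $(2d-3-1/d)^n$ self-avoiding walks of $n$ steps in the last $d-1$ coordinates. Choose $m\le n$ so that
$$\binom nm(2\kappa)^m\ge\frac{(1+2\kappa)^n}{n+1}.$$
Insert a step $\pm e_1$ before each of $m$ different steps of such a walk, and append a final step $e_1$. The result is self-avoiding and has $T=n+m+1$ steps.

It satisfies (i), for some $H$, if all initial sums and all final sums of the $m$ signs are nonnegative. For uniform signs each of these two events is increasing and has probability $\binom m{\lfloor m/2\rfloor}2^{-m}\ge1/(m+1)$. By Harris's inequality [10, §2.2], both occur with probability at least $(m+1)^{-2}$. So the probability that $X$ is self-avoiding up to time $T$ and satisfies (i) for some $H$ is at least
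$$\frac{\big((2d-3-1/d)\,\kappa\,(1+2\kappa)\big)^n}{2d(n+1)^3}=\frac{(1-O(d^{-2}))^n}{2d(n+1)^3}\ge d^{-A_0},$$
with $A_0$ a constant. We now discard three events of probability $o(d^{-A_0})$.

First, by (9), condition (ii) fails with probability $O(T^2d^{14-K/2})$ when $K$ is even. We fix $K$ large enough.

Second, call a step a *reversal* if it is opposite to one of the preceding $K$ steps. Given the past, this has probability at most $K/d$. If $R$ counts the reversals among $j$ consecutive steps, then $\mathbf Ee^R\le e^{2Kj/d}$. Hence, except with probability $T^2e^{-\sqrt d}$, we have $R\le2Kj/d+\sqrt d$ for all intervals of steps. Under (ii), every touching vertex is within $K$ steps of a reversal, because a segment whose length exceeds the distance between its ends contains two opposite steps. This gives (iii), with $L$ depending only on $K$.

Third, at most $d^3(2T+1)^4$ possible endpoints have fewer than four nonzero coordinates among the last $d-1$. By (9), their total probability is smaller than any fixed power of $1/d$.

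There are at most $Td^4$ ways to choose $H$ and four nonzero coordinates. Take the most probable choice, and renumber the coordinates. ∎

The paths described in Lemma 4 will be called *blocks*. The set of blocks is invariant under reflection in each of the coordinates $2,3,4,5$. The law of a uniformly chosen block is at most $d^A$ times the law of $(X_0,\dots,X_T)$.

## 5. Proof of the upper bound (1b)

We first count the intersections of $X$ with a fixed translate $\beta$ of a block. Call a step of $X$ *shared* if it uses an edge of $\beta$. Let $I_t$ be the number of shared steps among steps $t,\dots,T$, and write $I=I_1$.

**Lemma 5.** *There is a constant $B$ such that, for $p_0=\kappa/(1-Bd^{-2})$ and large $d$,*
$$\mathbf E\big(p_0^{-I_t}\mid X_0,\dots,X_t\big)\le d^3\qquad(1\le t\le T).$$

**Proof.** Let $S$ be the maximum of the left side over all $t$ and all histories. It is finite. By conditioning on the next shared step, we see that either $S=1$ or the maximum is attained by a history whose step $t$ is shared.

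Suppose that $X$ has just arrived at a vertex $v$ by a shared step. We bound the probability that its next step is not shared, but that some later step, up to time $T$, is shared. For this the walk must be at a vertex of $\beta$ after some number $i\ge1$ of steps, and then take one of at most two edges.

The case $i=1$ can occur only if $v$ is touching, and then the probability of reaching $\beta$ is at most $2K\kappa$. For $2\le i\le14$, fewer than $2K$ vertices of $\beta$ are within reach, by (ii). Each is reached with probability at most $2\kappa^2$, as we see by conditioning on all but the last two steps. By (9), the values $i>14$ together contribute $O(T^2d^{-7})=o(d^{-2})$. Multiplying by $2\kappa$, we find that the probability in question is at most
$$R(v)=C_1\big(d^{-3}+d^{-2}\tau(v)\big),$$
where $\tau(v)$ is $1$ if $v$ is touching and $0$ otherwise.

Now cut the pair of paths at the point where they separate and at their next common edge. Let the shared step $t$ end at $v_0$, and let $v_1,v_2,\dots$ be the succeeding vertices of $\beta$ in the direction of that step. The walk follows $\beta$ as far as $v_j$ with probability at most $\kappa^j$. Writing $\rho=\kappa/p_0=1-Bd^{-2}$, we get the renewal inequality
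$$S\le p_0^{-1}\sum_{j\ge0}\rho^j\big(1+R(v_j)S\big).\tag{10}$$

Here $p_0^{-1}\le2d$ and $\sum\rho^j\le d^2/B$. By (iii) and summation by parts,
$$\sum_j\rho^j\tau(v_j)\le(1-\rho)\sum_{j\ge0}\rho^jL\Big(\frac{j+1}d+\sqrt d\Big)=L\Big(\frac dB+\sqrt d\Big).$$
So (10) gives
$$S\le \frac{2d^3}B+C_2\Big(\frac1B+\frac1{\sqrt d}\Big)S,$$
where $C_2$ does not depend on $B$. Take $B=4\max(1,C_2)$. For large $d$ the coefficient of $S$ is at most $1/2$, and then $S\le d^3$. ∎

**Lemma 6.** *For each $h$ there is a constant $B'>0$ such that, for $p=p_0(1+B'd^{-2})$ and large $d$,*
$$\mathbf E\big(p^{-I};\,X_T=z\big)\le d^{-h}$$
*for all $z$ and all $\beta$.*

**Proof.** Fix $j$. If there are no $2j$ consecutive unshared steps, then $I\ge\lfloor T/2j\rfloor$. By Lemma 5 these walks contribute at most
$$d^3(1+B'd^{-2})^{-\lfloor T/2j\rfloor}\le d^{\,3-B'/(4j)}.$$

Otherwise, consider the end of a maximal run of at least $2j$ unshared steps. This is a time $t$ such that steps $t-2j+1,\dots,t$ are unshared and $X_t$ is either $z$ or a vertex of $\beta$. Apply Lemma 5 to the part of the walk after these steps, (9) to the steps themselves, and Lemma 5 to the part before them. Summing on $t$, we get a contribution of at most $T(T+2)C_jd^{6-j}$.

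Choose first $j$, and then $B'$, large enough. ∎

Now put $h=9A+68$, and take $p$ from Lemma 6. Then $p=\kappa+O(d^{-3})$. Let $\mu$ be the law of a concatenation of independent uniform blocks. We will prove (1b) by showing that $\Phi_\mu(p)<\infty$.

By (i), the concatenation is self-avoiding, and the $i$th block of $\gamma$ can share edges only with the $i$th block of $\gamma'$. The difference between the starting points of these two blocks performs a random walk, whose transition matrix we call $Q$. For independent uniform blocks $\beta,\beta'$, define
$$F(x,y)=\mathbf E\big(p^{-|\beta\cap(x+\beta')|}-1;\ x+\beta'_T-\beta_T=y\big),\qquad\Gamma=\sum_{i\ge0}Q^i.$$
Write the weight of each pair of blocks as $1+(\text{weight}-1)$, and expand the product. All terms are nonnegative, and we obtain the geometric series
$$\Phi_\mu(p)=1+\sum_{k\ge1}\sum_y(\Gamma F)^k(0,y).\tag{11}$$

For a nonnegative matrix, let $|\cdot|_1$ be the sum of its entries and $|\cdot|_\infty$ their supremum. Two given paths of $T$ steps share an edge for at most $T^2$ relative translations. Applying Lemma 5 at the first shared step, we find that
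$$|F|_1\le d^AT^2d^3\le U,\qquad\text{where }U=d^{A+8}.$$
Lemma 6 gives $|F|_\infty\le d^{A-h}$. Since $p^{-I}\ge1$, it also gives $|Q^i|_\infty\le d^{A-h}$ for $i\ge1$.

We need some decay in $i$ as well. By Erdős's theorem [8], a sum of $i$ nonzero numbers with independent uniform signs takes any given value with probability at most $\binom i{\lfloor i/2\rfloor}2^{-i}\le i^{-1/2}$. Condition on the absolute values of coordinates $2,3,4,5$ of the displacements of the blocks. By (iv) and reflection invariance their signs are independent and uniform, so $|Q^i|_\infty\le i^{-2}$. Thus $\Gamma'=\sum_{i\ge1}Q^i$ satisfies
$$|\Gamma'|_\infty\le\sum_{i\ge1}\min(d^{A-h},i^{-2})\le d^{(A-h)/4}\sum_{i\ge1}i^{-3/2}\le\varepsilon,\qquad\text{where }\varepsilon=3d^{-2A-17}.$$

Since $\Gamma F\Gamma=F+\Gamma'F+F\Gamma'+\Gamma'F\Gamma'$, it follows that
$$|\Gamma F\Gamma|_\infty\le\varepsilon+2\varepsilon U+\varepsilon^2U\le4\varepsilon U.$$
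For any nonnegative matrices, $|Y_1Y_2Y_3|_1\le|Y_1|_1|Y_2|_\infty|Y_3|_1$. We have $4\varepsilon U^2=12/d\le1/2$ and $|\Gamma|_\infty\le2$, so by induction
$$|F(\Gamma F)^{2k}|_1\le 2^{-k}U,\qquad|F(\Gamma F)^{2k+1}|_1\le2^{1-k}U^2.$$
The $k$th term of (11) is at most $2|F(\Gamma F)^{k-1}|_1$. Hence the series converges, and (1b) is proved. ∎

## 6. Noisy signs, and other remarks

The number $M_p(\Lambda)$ has a statistical meaning. Suppose that each product $\sigma_e$ is reported to an observer, and that the reports are wrong independently with probability $\eta$. Put $p=(1-2\eta)^2$. By (2), the reports have density $Z$ with respect to uniform signs, and the conditional mean of $\sigma_o$ is $N/Z$. So $M_p(\Lambda)$ is the mean square of this conditional mean, when the signs outside $\Lambda$ are known. One says that recovery is impossible if it tends to zero as $\Lambda$ exhausts the graph.

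It was shown in [1] and [15] that recovery is impossible when percolation with parameter $p$ has no infinite cluster. That criterion gives the exact threshold on trees. From Theorem 1, (7) and (8), together with the monotonicity of (3) in $y_e^2$, we get the following improvement.

**Corollary.** *On a vertex-transitive graph with $p_c<1$ that is not a tree, there is a $\delta>0$ such that recovery is impossible whenever $(1-2\eta)^2<p_c+\delta$. On $\mathbb Z^d$, $d\ge2$, one may take $\delta=c/d^3$.*

Hara and Slade [11] proved by the lace expansion that
$$p_c(\mathbb Z^d)=\frac1{2d}+\frac1{(2d)^2}+\frac7{2(2d)^3}+O(d^{-4}).$$
By (1a) and (1b), the second moment method over paths, with the best choice of measure, gives the first two terms of this expansion and cannot give the third. We have not determined whether $d^3(\theta_*-p_c)$ has a limit, and we have not treated the corresponding question for oriented percolation.
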